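# A short proof of the 1/n + 1/J rate for empirical Bayes under approximate normality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deb and Ignatiadis studied the Gaussian nonparametric maximum likelihood estimator applied to $n$ non-Gaussian sample means with estimated variances. They proved that its squared Hellinger error and squared regret are of order $1/n+1/J$ up to logarithms, where $J$ is the harmonic mean of the sample sizes. We give a short, self-contained proof under the same hypotheses. It also improves both bounds; in particular, the $1/J$ term in the Hellinger bound carries no logarithm. The same argument yields their theorem for correlated measurements and their high-level theorem.

## 1. Introduction

### The theorem

Fix $M,B,C_0>0$ and $0<k<K$. Let $\mathcal P$ be the set of probability measures on $[-M,M]$, and let $\varphi_v$ be the $N(0,v)$ density. For $\pi\in\mathcal P$, the mixture density and posterior mean are

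$$f_\pi(x,v)=\int\varphi_v(x-\theta)\,d\pi(\theta),\qquad h_\pi(x,v)=\frac{\int\theta\,\varphi_v(x-\theta)\,d\pi(\theta)}{f_\pi(x,v)}.$$

A subscript $*$ refers to the true prior $\pi_*\in\mathcal P$.

There are $n\ge2$ independent units, and we write $L=\log n$. Unit $i$ has a parameter $\theta_i\sim\pi_*$ and $J_i\ge2$ measurements

$$X_{ij}=\theta_i+\sqrt{J_i}\,\xi_{ij}.$$

Given $\theta_i$, the $\xi_{ij}$ are i.i.d. with mean zero and nonrandom variance $v_i\in[k^2,K^2]$, and $\mathbb E[e^{t\xi_{ij}}\mid\theta_i]\le e^{Bt^2/2}$ for all real $t$. Their law may be discrete and may depend on $i$ and $\theta_i$. Put

$$X_i=\frac1{J_i}\sum_jX_{ij},\qquad s_i^2=\frac{\sum_j(X_{ij}-X_i)^2}{J_i(J_i-1)},\qquad \frac1J=\frac1n\sum_i\frac1{J_i}.$$

Let $\hat v_i$ be $s_i^2$ clipped to the interval $V=[k^2/2,2K^2]$. Let $\hat\pi\in\mathcal P$ be any estimator satisfying

$$\sum_i\log\frac{f_{\hat\pi}(X_i,\hat v_i)}{f_*(X_i,\hat v_i)}\ge-C_0L.\tag{1}$$

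With $Z_i\mid\theta_i\sim N(\theta_i,v_i)$, define

$$H_i^2(\pi)=\frac12\int\Big(\sqrt{f_\pi(x,v_i)}-\sqrt{f_*(x,v_i)}\Big)^2dx,\qquad \bar H^2(\pi)=\frac1n\sum_iH_i^2(\pi),$$

$$\mathrm{Regret}=\Big(\frac1n\sum_i\mathbb E\,(\theta_i-h_{\hat\pi}(X_i,\hat v_i))^2\Big)^{1/2}-\Big(\frac1n\sum_i\mathbb E\,(\theta_i-h_*(Z_i,v_i))^2\Big)^{1/2}.$$

The constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $M,B,C_0,k,K$.

**Theorem 1.** *Under these assumptions,*

$$\mathbb E\,\bar H^2(\hat\pi)\lesssim\frac{\log^2n}{n}+\frac1J,\qquad(\mathrm{Regret}^+)^2\lesssim\frac{\log^4n}{n}+\frac{\log^2n}{J}.$$

### Earlier work

Theorem 1 implies the main theorem of Chen, Deb and Ignatiadis [CDI, Theorem 2.1]. That theorem has the same hypotheses and gives the respective bounds

$$\log^4n\,\Big(\frac1n+\frac1J\Big)\qquad\text{and}\qquad\log^5n\,\Big(\frac1n+\frac1J\Big).$$

To my knowledge, these are the best previous bounds in this model, and theirs is the only previous proof.

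For exactly normal data with known variances, nearly parametric rates are due to Ghosal and van der Vaart [GV], Zhang [Z], Jiang and Zhang [JZ], and Jiang [J]. Sharper logarithmic factors in the exactly normal model were obtained by Chen and Wu [CW] and by Hundrieser and Manole [HM]. We do not claim that our logarithms are optimal.

### What is new

The main contribution is the proof. It consists of three lemmas, all proved here by textbook calculus and probability.

| Task | Proof in [CDI, Appendices B–C] | Proof here |
|---|---|---|
| Non-normal means | Barbour's Edgeworth expansion [Ba], and bounds on moments of log-likelihood ratios | Lemma 1: Lindeberg replacement |
| Estimated variances | A proposition and four lemmas, with a separate empirical process and an entropy bound from [C] | Lemma 1 again |
| Comparison with the oracle | Bobkov's Wasserstein central limit theorem [Bo] | Lemma 1 again |
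| Dependence of $\hat\pi$ on the data | An entropy bound from [J], truncation, Bernstein inequalities and peeling | Lemma 2: rounding moments, then Jensen's inequality |
| From Hellinger distance to regret | The inequality of Chen and Wu [CW] | Lemma 3: one contour shift |

The main simplification is to apply the normal approximation to the *square root* of the likelihood ratio, evaluated at the pair $(X_i,\hat v_i)$. This gives

$$\mathbb E\sqrt{\frac{f_\pi(X_i,\hat v_i)}{f_*(X_i,\hat v_i)}}\le1-\frac12H_i^2(\pi)+\frac C{J_i}.$$

This is already an exponential moment bound for the criterion in (1). We therefore need no variance estimate, no localization and no passage to an oracle likelihood.

Several ideas are borrowed. The observation that the leading error of the normal approximation shrinks with the Hellinger distance is from [CDI], as is the use of the heat equation for the variance derivative. The replacement method is Lindeberg's [Li]. Square-root likelihood ratios on a finite net are classical in well-specified models [WS, Z], and so is moment matching [GV]. Fourier analysis was applied to regret in [JZ]. Lemma 3 is weaker than the sharp inequality of [CW], but it suffices and has a very short proof.

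## 2. Conventions

Primes denote derivatives in $x$. Call a function $g(\theta,x,v)$ on $[-M,M]\times\mathbb R\times V$ **tame** if it is measurable, smooth in $(x,v)$, and each partial derivative in $(x,v)$, including $g$ itself, is bounded by $Ce^{C|x|}$. Here $C$ may depend on the order of the derivative, but must be uniform over priors and units. Sums, products and derivatives of tame functions are tame.

Write $f_\pi=\varphi_vF_\pi$ and $\ell_\pi=\log f_\pi$, where

$$F_\pi(x,v)=\int e^{x\theta/v-\theta^2/(2v)}\,d\pi(\theta).$$

The function $F_\pi$ is tame, and

$$|\log F_\pi|\lesssim1+|x|,\qquad h_\pi=vF_\pi'/F_\pi=x+v\ell_\pi',\qquad|h_\pi|\le M.\tag{2}$$

By the chain rule, $\log F_\pi$ and every fixed real power of $F_\pi$ are tame. Hence so are $\ell_\pi$, $h_\pi$ and the two functions we need to control:

$$\rho_\pi=\sqrt{f_\pi/f_*},\qquad q_\pi=(h_\pi-h_*)^2.$$

Finally, put $\|u\|_i^2=\mathbb E\,u(\theta_i,Z_i,v_i)^2$.

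## 3. Normal approximation for one unit

In this section we fix $i$, put $N=J_i$ and $\delta=N^{-1/2}$, and drop the index $i$.

**Lemma 1.** *Let $g$ and $u$ be tame. Suppose that each of $g$ and $\partial_vg$ is a linear combination of $u,u',u''$ with tame coefficients. Then*

$$\big|\mathbb E\,g(\theta,X,\hat v)-\mathbb E\,g(\theta,Z,v)\big|\lesssim\delta\|u\|+\delta^2.$$

*Proof.* In Steps 1 and 2 we condition on $\theta$ and omit it from the arguments of $g$. With $c_j=\delta$ for $1\le j\le N$, we have $X=\theta+\sum_jc_j\xi_j$. Put $U=\sum_jc_j^2(\xi_j^2-v)$. The weights satisfy

$$\sum_jc_j^2=1,\qquad\sum_j|c_j|^3\le\delta,\qquad\sum_jc_j^4=\delta^2.\tag{3}$$

We use two moment bounds.

* Any partial sum of $\sum_jc_j\xi_j$ is uniformly sub-Gaussian, even if some $\xi_j$ are replaced by independent $N(0,v)$ variables. In particular, $\mathbb Ee^{C|X|}\lesssim1$.
* Any partial sum of $U$ has fourth moment $O(\delta^4)$, as one sees by expanding the fourth power.

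*Step 1: linearize the variance estimate.* Direct calculation gives

$$s^2-v=U+\frac{v+U-(X-\theta)^2}{N-1}.$$

Therefore $\mathbb E(s^2-v-U)^2\lesssim\delta^4$ and $\mathbb E(s^2-v)^4\lesssim\delta^4$. Moreover,

$$\big|g(X,\hat v)-g(X,v)-(s^2-v)\,\partial_vg(X,v)\big|\lesssim e^{C|X|}(s^2-v)^2.$$

If $s^2\in V$, this is Taylor's theorem. Otherwise $|s^2-v|\ge k^2/2$, and each of the three terms obeys the bound separately. Cauchy–Schwarz now gives

$$\mathbb E\,g(X,\hat v)=\mathbb E\big[g(X,v)+U\,\partial_vg(X,v)\big]+O(\delta^2).\tag{4}$$

*Step 2: replace $(X,U)$ by $(Z,0)$.* Consider any function $G(x,y)=p(x)+y\,r(x)$ with $p$ and $r$ tame. The function

$$\mathcal AG=\tfrac16\partial_x^3G+\partial_x\partial_yG$$

is again of this form. Let $\kappa=\mathbb E\xi_1^3=O(1)$, and let $\zeta_j$ be fresh independent $N(0,v)$ variables. Define

$$Y_j=\big(c_j\xi_j,\ c_j^2(\xi_j^2-v)\big),\qquad\tilde Y_j=(c_j\zeta_j,0),\qquad S_j=(\theta,0)+\sum_{l\le j}Y_l+\sum_{l>j}\tilde Y_l.$$

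Then $S_N=(X,U)$, and $S_0$ has the law of $(Z,0)$. The vector $R_j=S_j-Y_j=S_{j-1}-\tilde Y_j$ is independent of $(\xi_j,\zeta_j)$. Taylor expansion about $R_j$, through order $c_j^3$, gives

$$\begin{aligned}\mathbb EG(S_j)&=\mathbb E\big(G+\tfrac12c_j^2v\,\partial_x^2G+c_j^3\kappa\,\mathcal AG\big)(R_j)+O(c_j^4),\\ \mathbb EG(S_{j-1})&=\mathbb E\big(G+\tfrac12c_j^2v\,\partial_x^2G\big)(R_j)+O(c_j^4).\end{aligned}$$

Indeed, at $R_j=(x,y)$ the first remainder is at most $Cc_j^4(1+|y|)e^{C(|x|+|\xi_j|)}$. This has mean $O(c_j^4)$ by the two moment bounds and Cauchy–Schwarz. The second remainder is the same with $\zeta_j$ in place of $\xi_j$.

Similarly, the mean value theorem gives $\mathbb E\mathcal AG(R_j)=\mathbb E\mathcal AG(S_{j-1})+O(|c_j|)$. Hence

$$\mathbb EG(S_j)-\mathbb EG(S_{j-1})=c_j^3\kappa\,\mathbb E\mathcal AG(S_{j-1})+O(c_j^4).\tag{5}$$

We use (5) twice. First, its right side is $O(|c_j|^3)$, so $\mathbb EG(S_j)=\mathbb EG(S_0)+O(\delta)$ for every $j$. Second, we apply this conclusion to $\mathcal AG$ in place of $G$, insert it into (5), and sum over $j$:

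$$\mathbb EG(X,U)-\mathbb EG(Z,0)=\Big(\sum_jc_j^3\Big)\kappa\,\mathbb E\mathcal AG(Z,0)+O(\delta^2).\tag{6}$$

*Step 3: integrate by parts.* Take $G=g+y\,\partial_vg$, combine (4) with (6), and average over $\theta$. The difference in the lemma equals

$$\Big(\sum_jc_j^3\Big)\,\mathbb E\Big[\kappa(\theta)\big(\tfrac16g'''+\partial_vg'\big)(\theta,Z,v)\Big]+O(\delta^2).$$

By hypothesis, the integrand is a linear combination of $u,u',\dots,u^{(5)}$ with tame coefficients. For tame $b$ and $w$, evaluated at $(\theta,Z,v)$, Gaussian integration by parts reads

$$\mathbb E[b\,w']=\mathbb E\Big[\Big(\frac{Z-\theta}{v}\,b-b'\Big)w\Big].$$

The new coefficient is tame. Repeating this turns the expectation into $\mathbb E[bu]$ for a single tame $b$. Finally, $|\mathbb E[bu]|\le\|b\|\,\|u\|\lesssim\|u\|$. ∎

**Corollary.** *For every tame $u$ and every $\pi\in\mathcal P$,*

$$\mathbb E\,u(\theta,X,\hat v)^2\le(\|u\|+C\delta)^2,\tag{A}$$

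$$\mathbb E\,\rho_\pi(X,\hat v)-1\le-\tfrac12H^2(\pi)+C\delta^2.\tag{B}$$

*Proof.* For (A), apply Lemma 1 to $g=u\cdot u$, for which $\partial_vg=(2\partial_vu)\,u$.

For (B), the heat equation $\partial_vf_\pi=\frac12f_\pi''$ says that $\partial_v\ell_\pi=\frac12\big(\ell_\pi''+(\ell_\pi')^2\big)$. Differentiating $\rho_\pi=e^{(\ell_\pi-\ell_*)/2}$ therefore gives

$$\partial_v\rho_\pi=\tfrac12\rho_\pi''+\tfrac14(\ell_\pi'+3\ell_*')\,\rho_\pi'.$$

So Lemma 1 applies with $g=u=\rho_\pi-1$. Since $Z$ has density $f_*$, we have $\mathbb E\,u(Z,v)=-H^2$ and $\|u\|^2=2H^2$. The left side of (B) is thus at most

$$-H^2+C\delta H+C\delta^2\le-\tfrac12H^2+C'\delta^2.\qquad∎$$

## 4. Passing to a data-dependent prior

**Lemma 2.** *Let $a_\pi$ be either of the families $\log\rho_\pi$ or $q_\pi$. For nonrandom $\pi$, define*

$$\Lambda_i(\pi)=\mathbb E\,e^{a_\pi(X_i,\hat v_i)}-1,\qquad W(\pi)=\sum_i\big[a_\pi(X_i,\hat v_i)-\Lambda_i(\pi)\big].$$

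*Then $\mathbb E\,W(\hat\pi)\le CL^2$ for every random $\hat\pi\in\mathcal P$.*

*Proof.* Let $m_j(\pi)=\int(\theta/M)^j\,d\pi\in[-1,1]$ and $d=\lceil\log_2n\rceil$. Partition $\mathcal P$ into classes according to the values of $\lfloor nm_j(\pi)\rfloor$ for $1\le j\le d$. Let $\mathcal N$ contain one prior from each class. Then

$$\log|\mathcal N|\le d\log(2n+1)\lesssim L^2.$$

The functions $e^{x\theta/v-\theta^2/(2v)}$ and $\theta e^{x\theta/v-\theta^2/(2v)}$ are entire in $\theta$, and are bounded by $Ce^{C|x|}$ on the circle $|\theta|=2M$. By Cauchy's estimate, their coefficients of $(\theta/M)^j$ are $O(2^{-j}e^{C|x|})$. So, if $\pi$ and $\nu$ lie in the same class,

$$|F_\pi-F_\nu|+|F_\pi'-F_\nu'|\lesssim e^{C|x|}\sum_{j\ge1}2^{-j}|m_j(\pi)-m_j(\nu)|\lesssim\frac{e^{C|x|}}n$$

on all of $\mathbb R\times V$. By (2), the same bound holds, with a larger $C$, for $|\log F_\pi-\log F_\nu|$ and $|h_\pi-h_\nu|$. It therefore holds for $|a_\pi-a_\nu|$ and $|e^{a_\pi}-e^{a_\nu}|$. Consequently

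$$W(\hat\pi)\le\max_{\nu\in\mathcal N}W(\nu)+\frac Cn\sum_i\big(e^{C|X_i|}+\mathbb Ee^{C|X_i|}\big).\tag{7}$$

The last term has mean $O(1)$. For fixed $\nu$, independence gives

$$\mathbb Ee^{W(\nu)}=\prod_i(1+\Lambda_i(\nu))e^{-\Lambda_i(\nu)}\le1.$$

By Jensen's inequality,

$$\mathbb E\max_{\nu\in\mathcal N}W(\nu)\le\log\sum_{\nu\in\mathcal N}\mathbb Ee^{W(\nu)}\le\log|\mathcal N|.\qquad∎$$

## 5. From Hellinger distance to posterior means

**Lemma 3.** *Fix $v\in[k^2,K^2]$ and $\pi,\nu\in\mathcal P$, and let $w=\sqrt{f_\pi}-\sqrt{f_\nu}$. Then*

$$\int(h_\pi-h_\nu)^2f_\nu\,dx\lesssim L^2\int w^2\,dx+\frac1n.$$

*Proof.* Differentiating $w$ and using (2) gives

$$\sqrt{f_\nu}\,(h_\pi-h_\nu)=2vw'+(x-h_\pi)w.$$

It therefore suffices to bound $\int(w')^2$ and $\int x^2w^2$.

Let $\tau=k^2/M$. For $z=x+iy$ with $|y|\le\tau$, the integrand defining $F_\pi(z,v)$ has argument $y\theta/v\in[-1,1]$. Hence $F_\pi(z,v)$ has positive real part, and its principal square root is analytic on this strip. The same holds for $F_\nu$. Thus $w=\sqrt{\varphi_v}\,(\sqrt{F_\pi}-\sqrt{F_\nu})$ extends analytically to the strip, with

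$$|w(x+iy)|\lesssim e^{-x^2/(4v)+C|x|}\lesssim e^{-\tau|x|}.$$

Shifting the contour in the Fourier integral to an edge of the strip gives $|\hat w(\omega)|\lesssim e^{-\tau|\omega|}$. By Plancherel's theorem, for every $R>0$,

$$\int(w')^2+\int x^2w^2=\int\omega^2|\hat w|^2+\int x^2w^2\le2R^2\int w^2+Ce^{-\tau R}.$$

Here we split the integrals at $|\omega|=R$ and $|x|=R$. Take $R=L/\tau$. ∎

## 6. Proof of Theorem 1

**Hellinger distance.** Use (1), then Lemma 2 with $a_\pi=\log\rho_\pi$, and then (B):

$$-\frac{C_0L}2\le\mathbb E\sum_i\log\rho_{\hat\pi}(X_i,\hat v_i)\le\mathbb E\sum_i\Lambda_i(\hat\pi)+CL^2\le-\frac n2\,\mathbb E\bar H^2(\hat\pi)+\frac{Cn}J+CL^2.$$

This is the first bound.

**Regret.** Take $a_\pi=q_\pi$. Since $0\le q_\pi\le4M^2$, we have $e^{q_\pi}-1\lesssim q_\pi$. By (A) and Lemma 3,

$$\Lambda_i(\pi)\lesssim\|h_\pi-h_*\|_i^2+\frac1{J_i}\lesssim L^2H_i^2(\pi)+\frac1n+\frac1{J_i}.\tag{8}$$

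Lemma 2 and the first bound now give

$$\frac1n\sum_i\mathbb E\,q_{\hat\pi}(X_i,\hat v_i)\lesssim L^2\,\mathbb E\bar H^2(\hat\pi)+\frac{L^2}n+\frac1J\lesssim\frac{L^4}n+\frac{L^2}J.\tag{9}$$

Next, (A) with $u=\theta-h_*$, followed by Minkowski's inequality, gives

$$\Big(\frac1n\sum_i\mathbb E(\theta_i-h_*(X_i,\hat v_i))^2\Big)^{1/2}\le\Big(\frac1n\sum_i\mathbb E(\theta_i-h_*(Z_i,v_i))^2\Big)^{1/2}+\frac C{\sqrt J}.$$

By the triangle inequality,

$$\mathrm{Regret}\le\Big(\frac1n\sum_i\mathbb E\,q_{\hat\pi}(X_i,\hat v_i)\Big)^{1/2}+\frac C{\sqrt J}.\tag{10}$$

Together, (9) and (10) give the second bound. ∎

## 7. Two further results

The proof of Theorem 1 is complete. We now show that the method also gives Theorems 3.1 and 4.1 of [CDI]. Throughout this section $\hat v_i=v_i\in[k^2,K^2]$, and constants may also depend on the constants in the new hypotheses.

### 7.1 Correlated linear measurements

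Suppose that

$$X_i=\theta_i+\sqrt{v_i}\sum_{j=1}^mc_{ij}\eta_j,\qquad\sum_jc_{ij}^2=1,$$

with nonrandom $c_{ij}$. The $\theta_i$ are i.i.d. with law $\pi_*$ and independent of $\eta$. The $\eta_j$ are i.i.d. with mean zero and variance one, and satisfy the log-Sobolev inequality

$$\operatorname{Ent}(g^2)\le2C_{\rm LS}\,\mathbb E|\nabla g|^2\quad\text{for all }g\in C^1,\tag{11}$$

where $\operatorname{Ent}(Y)=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY$. We use two standard consequences [Le, Chapter 5]: the vector $\eta$ satisfies (11) with the same constant, and $\mathbb Ee^{t\eta_j}\le e^{C_{\rm LS}t^2/2}$. Set

$$n_*=\frac n{\|(c_{ij})\|_{\rm op}^2}\le n,\qquad\frac1{J_i}=\sum_jc_{ij}^4,\qquad\frac1J=\frac1n\sum_i\frac1{J_i}.$$

**Theorem 2.** *If $\hat\pi\in\mathcal P$ satisfies (1), then*

$$\mathbb E\bar H^2(\hat\pi)\lesssim\frac{L^4}{n_*}+\frac1J,\qquad(\mathrm{Regret}^+)^2\lesssim\frac{L^6}{n_*}+\frac{L^2}J.$$

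*If the $\eta_j$ are normal, the terms in $J$ can be omitted.*

This implies [CDI, Theorem 3.1], which assumes $m>n+2$ and has the factors $\log^4m$ and $\log^6m$ on both terms. The normal case and the quantity $n_*$ are due to Han and Zhang [HZ]. Like them, we decouple exponential moments. We do so by Herbst's argument with a time-dependent function, as in [BGL].

*Proof.* Steps 2 and 3 of Lemma 1 use only the relations (3) about the weights. These hold for $c_j=c_{ij}$ and $\delta^2=1/J_i$, the middle one by Cauchy–Schwarz. Step 1 is unnecessary, and we take $G=g$. So (A) and (B) remain true. For normal $\eta_j$ they hold with $\delta=0$.

It remains to replace the use of independence in Lemma 2. Let $a_\pi$ be as there, fix $0<\lambda\le1$, and redefine

$$\Lambda_i(\pi)=\mathbb E\,e^{(a_\pi+\lambda q_\pi)(X_i,v_i)}-1.$$

Define $W$ using these $\Lambda_i$. We claim that, for a small constant $\varepsilon\in(0,1]$ and every fixed $\pi$,

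$$\mathbb Ee^{\gamma W(\pi)}\le1,\qquad\text{where }\gamma=\varepsilon\lambda n_*/n\le1.\tag{12}$$

Condition on all the $\theta_i$. For $0\le s\le1$, let

$$T_s(\eta)=\gamma\sum_i\big(a_\pi+(1-s)\lambda q_\pi\big)(X_i,v_i).$$

We have $(\log\rho_\pi)'=(h_\pi-h_*)/(2v)$. Also $h_\pi'$ is bounded, since it is a posterior variance divided by $v$. Hence $(a_\pi')^2+(q_\pi')^2\lesssim q_\pi$. It follows that $T_s$ is Lipschitz and, for small $\varepsilon$,

$$\tfrac12C_{\rm LS}|\nabla T_s|^2+\partial_sT_s\le\Big(C\gamma^2\frac n{n_*}-\gamma\lambda\Big)\sum_iq_\pi(X_i,v_i)\le0.$$

Put $\Phi(s)=s^{-1}\log\mathbb E_\eta e^{sT_s}$. Applying (11) to $g=e^{sT_s/2}$ gives

$$\Phi'(s)\,\mathbb E_\eta e^{sT_s}=s^{-2}\operatorname{Ent}(e^{sT_s})+\mathbb E_\eta\big[e^{sT_s}\,\partial_sT_s\big]\le0.$$

Thus $\Phi(1)\le\Phi(0+)=\mathbb E_\eta T_0$. By Jensen's inequality,

$$\mathbb E_\eta e^{T_1}\le\prod_i\Big(\mathbb E\big[e^{(a_\pi+\lambda q_\pi)(X_i,v_i)}\,\big|\,\theta_i\big]\Big)^\gamma.$$

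The factors are independent and $\gamma\le1$, so averaging gives $\mathbb Ee^{T_1}\le\prod_i(1+\Lambda_i)^\gamma$. This proves (12).

Inequality (7) holds as before. Applying the last step of Lemma 2 to $\gamma W$, we get

$$\frac1n\,\mathbb EW(\hat\pi)\le\frac{CL^2}{\lambda n_*}.\tag{13}$$

For $a_\pi=\log\rho_\pi$ we have $e^{a_\pi+\lambda q_\pi}\le\rho_\pi+C\lambda\rho_\pi q_\pi$. Apply (A) to $u=\rho_\pi^{1/2}(h_\pi-h_*)$, and then Lemma 3 with the two priors in both orders:

$$\mathbb E(\rho_\pi q_\pi)(X_i,v_i)\lesssim\int q_\pi\,(f_\pi+f_*)\,dx+\frac1{J_i}\lesssim L^2H_i^2(\pi)+\frac1n+\frac1{J_i}.$$

Take $\lambda$ to be a small multiple of $L^{-2}$. Then (B) gives $\Lambda_i\le-\frac14H_i^2+C/J_i+C/n$. The Hellinger bound follows from (1) and (13), as in Section 6.

For $a_\pi=q_\pi$ take $\lambda=1$. Inequalities (8) and (10) still hold, and with (13) they give the regret bound. ∎

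### 7.2 The high-level theorem

The following is [CDI, Theorem 4.1]. Our proof of Theorem 1 bypasses it, but it too follows from the argument of Lemma 2.

**Theorem 3.** *Let the $X_i$ be independent, with $\mathbb P(|X_i|>s)\le C_1e^{-C_2s^2}$ for $s\ge1$. Put $t_i(\pi)=\log(f_\pi/f_*)(X_i,v_i)$. Suppose that, for constants $A_1,A_2>0$ and $T\ge1$, numbers $r_{1i},r_{2i}\ge0$, and all $\pi\in\mathcal P$,*

$$\mathbb Et_i\le A_1(r_{1i}-H_i^2),\qquad\mathbb Et_i^2\le A_2\big(H_i^2\log^2(T/H_i^2)+r_{2i}\big).$$

*Let $b_n\ge0$. Suppose that, for each small $\beta>0$, with probability at least $1-n^{-2}$,*

$$\frac1n\sum_it_i(\hat\pi)\ge-\beta\bar H^2(\hat\pi)-C_\beta b_n.$$

*Put $\bar r=\frac1n\sum_i(r_{1i}+r_{2i})$. Then $\bar H^2(\hat\pi)\lesssim L^4/n+b_n+\bar r$ with probability $1-O(n^{-2})$, and hence also in expectation.*

*Proof.* Define $\Lambda_i$ and $W$ as in Lemma 2, with $a_\pi=\lambda\log(f_\pi/f_*)$. Here $\lambda\le1$ is a small multiple of $L^{-2}$. We use three elementary bounds:

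* $e^y-1\le y+y^2+e^y\mathbf 1\{y>1\}$ for all real $y$;
* $\mathbb E\big[e^{\lambda t_i}\mathbf 1\{t_i>1/\lambda\}\big]\le e^{-1/\lambda}\,\mathbb Ee^{2|t_i|}\lesssim\lambda/n$, by (2);
* $y\log^2(T/y)\lesssim L^2(y+1/n)$ for $0\le y\le1$.

Together they give

$$\Lambda_i(\pi)\le\lambda\Big(-\tfrac12A_1H_i^2(\pi)+C(r_{1i}+r_{2i}+1/n)\Big).$$

Define the classes in Lemma 2 with $n^3$ in place of $n$. We still have $\log|\mathcal N|\lesssim L^2$, and the last term of (7) now has mean $O(n^{-2})$. Markov's inequality, applied to that term and to $\sum_{\nu\in\mathcal N}e^{W(\nu)}$, shows that $W(\hat\pi)\le CL^2$ with probability $1-O(n^{-2})$. Thus, with probability $1-O(n^{-2})$,

$$-\beta\bar H^2(\hat\pi)-C_\beta b_n\le-\tfrac12A_1\bar H^2(\hat\pi)+C\Big(\bar r+\frac1n+\frac{L^2}{\lambda n}\Big).$$

Take $\beta\le A_1/4$. The bound in expectation follows because $\bar H^2\le1$. ∎
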